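\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large gap asymptotics\\ for the hard edge Pearcey determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large gap asymptotics for the hard edge Pearcey determinant, which Yao and Zhang derived by a steepest descent analysis of a $3\times3$ Riemann-Hilbert problem. We show that the determinant is log-concave in the time parameter when $\alpha\ge0$, and then extract its asymptotics from two scalar differential equations by the maximum principle. The result covers all $\alpha>-1$, with the same error term and uniformity as theirs. It also corrects one term: the coefficient of $\ln s$ is $-1/18$, and we trace the earlier value $-(12\alpha^2+1)/72$ to a sign error.
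\end{abstract}

\tableofcontents

\section{Introduction and statement of the result}

The description of random matrix eigenvalues by diffusions that avoid one another goes back to Dyson \cite{Dyson}, and many universal point processes arise as local limits of such paths. Take a large number of non-intersecting squared Bessel paths with parameter $\alpha>-1$, running from a common positive point to the origin. At a certain time the lowest paths reach the wall at $0$. Kuijlaars, Mart\'{\i}nez-Finkelshtein and Wielonsky \cite{KMW} proved that the local statistics near this time are determinantal, with kernel
\begin{equation}\label{kernel}
K_\alpha(x,y;\rho)=\frac1{(2\pi\ii)^2}\int_{t\in\Gamma}\int_{\tau\in\Sigma}
\frac{e^{\rho/t+1/(2t^2)+xt}}{e^{\rho/\tau+1/(2\tau^2)+y\tau}}\Big(\frac t\tau\Big)^{\alpha}\frac{\ud\tau\ud t}{\tau-t},
\qquad x,y>0.
\end{equation}
Here $\rho\in\mathbb R$ is the rescaled time and $0<\arg t,\arg\tau<2\pi$. The contour $\Gamma$ is a clockwise circle in the left half-plane that touches the imaginary axis at $0$. The contour $\Sigma$ is an unbounded counterclockwise loop around $\Gamma$ with both ends in the right half-plane. An equivalent kernel had occurred in \cite{DF}; the equivalence and the name hard edge Pearcey kernel are due to \cite{DV}.

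Write $\mathcal K_s$ for the operator with kernel \eqref{kernel} on $(0,s)$. The probability that this interval is empty is the Fredholm determinant
\[
D_\alpha(s;\rho):=\det(I-\mathcal K_s).
\]
Large gap expansions are available for the sine, Airy, Bessel and Pearcey determinants; see \cite{Kra}, \cite{DIK}, \cite{Ehr,TW} and \cite{DXZ21}, respectively, and the references there. For $D_\alpha$, integrable differential equations were found by Girotti \cite{Gir} and by Dai, Xu and Zhang \cite{DXZ22}, and the latter paper treats large gaps in the thinned process. The asymptotics of $D_\alpha$ itself are the subject of the paper \cite{YZ} by Yao and Zhang. Their argument is a Deift-Zhou analysis of a $3\times3$ Riemann-Hilbert (RH) problem, involving a three-sheeted Riemann surface, a global parametrix, two Bessel parametrices and the first correction in a small norm problem. Our purpose is to prove their theorem, with one coefficient corrected, without any steepest descent analysis.

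\begin{theorem}\label{th1}
Let $\alpha>-1$ and $F(s;\rho):=\ln D_\alpha(s;\rho)$. There is a constant $C$, depending only on $\alpha$, such that
\begin{align}\label{F1}
F(s;\rho)={}&-\frac{9}{2^{14/3}}s^{\frac43}+\frac\rho2s+\frac{3\alpha-\rho^2}{2^{7/3}}s^{\frac23}-\frac{\alpha\rho}{2^{2/3}}s^{\frac13}-\frac1{18}\ln s\nonumber\\
&+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6+C+\Boh(s^{-\frac13})
\end{align}
as $s\to\infty$. The error term is uniform on compact sets of real $\rho$.
\end{theorem}

We comment first on the statement. Theorem 1.1 of \cite{YZ} (we always refer to the arXiv version of September 2022) is \eqref{F1} with $-(12\alpha^2+1)/72$ in place of $-1/18$. The two coefficients agree only for $\alpha=\pm1/2$, and for other $\alpha$ the formula printed there is incorrect. Appendix \ref{app} gives a check of the discrepancy that is independent of our asymptotic analysis, and locates the sign responsible for it. Like \cite{YZ}, we leave $C$ undetermined.

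The proof rests on the inequality $\partial_\rho^2F\le0$, valid for $\alpha\ge0$. In Section \ref{sec:preli} we deduce it from Pr\'ekopa's theorem, after identifying $D_\alpha$ with the limiting law of an extreme eigenvalue of a Wishart matrix plus a Gaussian matrix. The same section expresses the derivatives of $F$ through a $2\times2$ matrix function, which is used only to derive identities. In Section \ref{sec:ode} we obtain two scalar second order equations in $\rho$ and show that concavity fixes the signs of all the unknowns. Given these signs, the maximum principle determines the behavior of the solution for large $s$, as shown in Section \ref{sec:asy}. Theorem \ref{th1} follows in Section \ref{sec:proof}.

Several ingredients are known, although we derive them in the form we need. The contour determinant, the $2\times2$ RH problem, its Lax equations and the formulas for the first derivatives of $F$ are, up to a change of variables, those of Girotti \cite{Gir}, who follows \cite{BC,IIKS}. Identity \eqref{toda} is a Toda equation of the kind familiar for Toeplitz determinants \cite{AvM}. Gaussian perturbations of Wishart matrices were studied in the relevant scaling by Claeys and Doeraene \cite{CD}, and our computation of their eigenvalue kernel is a standard one; cf. \cite{CKW,CZ,KR}. For log-concavity of other edge laws see \cite{BKM}. The idea that positivity of a global solution can force its asymptotics is modelled on the work of Hastings and McLeod \cite{HM} on Painlev\'e II. What we add is the link between $D_\alpha$ and the matrix model, and the use of the resulting concavity in place of steepest descent.

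\paragraph{Notations}
\begin{itemize}
\item A prime always means $\partial/\partial\rho$. Subscripts $s,\rho,z$ also denote partial derivatives.
\item We put $\sigma_3=\diag(1,-1)$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Inequalities between Hermitian matrices refer to the positive semidefinite order.
\item Determinants of integral operators are defined by their Fredholm series.
\end{itemize}

\section{Preliminaries}\label{sec:preli}

\subsection{A determinant on two contours}

Let $\gamma_1$ be the line $\Re z=2$, oriented upwards. Let $\gamma_2$ be a counterclockwise Jordan curve in $|z|\le1$ that is symmetric about $\mathbb R$, meets $(-\infty,0]$ only at $0$, follows the rays $\arg z=\pm3\pi/4$ near $0$, and is smooth elsewhere. The variables $\xi$ and $\eta$ always range over $\gamma_1$ and $\gamma_2$. Given a function $w$ for which
\[
\ud\mu(\xi)=\frac{w(\xi)\ud\xi}{2\pi\ii},\qquad \ud\nu(\eta)=\frac{\ud\eta}{2\pi\ii\,w(\eta)}
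\]
have finite total variations $\|\mu\|$ and $\|\nu\|$, define operators on bounded functions by
\[
(\sA f)(z)=\int\frac{f(\xi)\ud\mu(\xi)}{\xi-z},\qquad(\sB f)(z)=\int\frac{f(\eta)\ud\nu(\eta)}{z-\eta}.
\]
By Andr\'eief's identity, the determinant of $I-\sB\sA$ on $\gamma_1$ is
\begin{equation}\label{series}
\mathcal D[w]:=\det(I-\sB\sA)=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int\bigg(\det\Big[\frac1{\xi_i-\eta_j}\Big]_{i,j=1}^k\bigg)^2\prod_{i=1}^k\ud\mu(\xi_i)\ud\nu(\eta_i).
\end{equation}
Since $|\xi-\eta|\ge1$, Hadamard's inequality bounds the $k$-th term by $(k\|\mu\|\|\nu\|)^k/k!^2$. Thus $\mathcal D[w]$ is continuous under dominated convergence of $w$ on $\gamma_1$ and of $1/w$ on $\gamma_2$.

\begin{lemma}\label{lem:contour}
For $\alpha>-1$ we have $D_\alpha(s;\rho)=\mathcal D[e^\theta]$, where
\[
\theta(z)=\frac{z^2}2-\rho z-\frac sz-\alpha\ln z
\]
with the principal logarithm. The function $D_\alpha$ is analytic for $|\arg s|<\pi/4$ and $\rho\in\mathbb C$. It tends to $1$ as $s\to0^+$, locally uniformly in $\rho\in\mathbb C$, and also as $\rho\to+\infty$ with $s>0$ fixed.
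\end{lemma}

\begin{proof}
Let $w_0$ be $e^\theta$ at $s=0$. The substitution $t=-1/\xi$, $\tau=-1/\eta$ takes $\Gamma$ and $\Sigma$, after a deformation, to $\gamma_1$ and the reverse of $\gamma_2$. Hence $K_\alpha(x,y;\rho)=\int_{\gamma_1}S(x,\xi)T(\xi,y)\ud\xi$, where
\[
S(x,\xi)=\frac{w_0(\xi)e^{-x/\xi}}{2\pi\ii\,\xi},\qquad
T(\xi,y)=\frac1{2\pi\ii}\int_{\gamma_2}\frac{e^{y/\eta}\ud\eta}{w_0(\eta)\,\eta\,(\xi-\eta)}.
\]
We have $\int_0^s|e^{y/\eta}|\ud y=\Boh(|\eta|)$ and $1/w_0(\eta)=\Boh(|\eta|^\alpha)$ on $\gamma_2$. So Fubini's theorem applies, and the Fredholm series of $ST$ and $TS$ agree term by term. The kernel of $TS$ is
\[
\int_0^sT(\xi,x)S(x,\tilde\xi)\ud x=\frac{w_0(\tilde\xi)}{(2\pi\ii)^2}\int_{\gamma_2}\frac{e^{s/\eta-s/\tilde\xi}-1}{w_0(\eta)(\xi-\eta)(\tilde\xi-\eta)}\ud\eta .
\]
The term $-1$ contributes nothing, by Cauchy's theorem, and what remains is the kernel of $\sB\sA$ for $w=e^\theta$. This also shows that $\mathcal D[w_0]=1$. The other claims now follow from \eqref{series}, the last one because
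\begin{equation}\label{small}
\|\mu\|=\Boh(e^{-2\rho}),\qquad\|\nu\|=\Boh(e^{\rho}),\qquad\rho\to+\infty .
\end{equation}
\end{proof}

\subsection{A matrix model and log-concavity}

Let $G$ and $W$ be independent $n\times n$ Hermitian matrices with densities proportional to $e^{-\tr G^2/2}$ and to $(\det W)^\alpha e^{-\tr W}\mathbf 1_{W>0}$.

\begin{proposition}\label{prop:model}
For $\alpha>-1$, $s>0$ and $\rho\in\mathbb R$,
\begin{equation}\label{model}
D_\alpha(s;\rho)=\lim_{n\to\infty}\mathbb P\Big(G\le\frac nsW+\Big(\rho-\frac sn\Big)I\Big).
\end{equation}
Consequently $0<D_\alpha<1$ and $F_s\le0$. If $\alpha\ge0$, then also $F_{\rho\rho}\le0$.
\end{proposition}

\begin{proof}
Put $\varepsilon=s/n$ and $H=G-W/\varepsilon+(\varepsilon-\rho)I$, so that the event in \eqref{model} is $H\le0$. If $Z$ is anti-Hermitian with eigenvalues $z_j$, the Gaussian and Wishart characteristic functions give
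\[
\mathbb E\,e^{\tr ZH}=\prod_{j=1}^n\phi(z_j),\qquad\phi(z)=e^{z^2/2+(\varepsilon-\rho)z}(1+z/\varepsilon)^{-n-\alpha}.
\]
We invert this Fourier transform using the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, which says that the Haar average of $\exp(-\tr ZU\diag(x)U^*)$ over unitary $U$ is a constant times $\det[e^{-z_ix_j}]/(\Delta(z)\Delta(x))$. By Andr\'eief's identity, the eigenvalues of $H$ have a joint density proportional to
\[
\Delta(x)\det[f_{j-1}(x_i)]_{i,j=1}^n,\qquad f_j(x)=\frac1{2\pi\ii}\int_{\ii\mathbb R}z^j\phi(z)e^{-xz}\ud z .
\]
Let $\pi_k(y)$ be the coefficient of $\zeta^k$ in $e^{y\zeta}/\phi(\zeta)$, a polynomial of degree $k$. Since $\int_{\mathbb R}e^{\zeta x}f_j(x)\ud x=\zeta^j\phi(\zeta)$ near $\zeta=0$, we have $\int_{\mathbb R}f_j\pi_k\ud x=\delta_{jk}$. The eigenvalues are therefore determinantal, and for large $n$ their kernel is
\[
\sum_{j=0}^{n-1}f_j(x)\pi_j(y)=\frac1{(2\pi\ii)^2}\int_{\gamma_1-\varepsilon}\int_{\gamma_2-\varepsilon}\frac{\phi(z)e^{-xz}}{\phi(\zeta)e^{-y\zeta}}\,\frac{(z/\zeta)^n-1}{z-\zeta}\ud\zeta\ud z .
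\]
Once more the term $-1$ drops out. Set $z=\xi-\varepsilon$ and $\zeta=\eta-\varepsilon$. Then $z^n\phi(z)$ is a constant multiple of
\[
w_n(\xi)=\Big(1-\frac s{n\xi}\Big)^n\xi^{-\alpha}e^{\xi^2/2-\rho\xi},
\]
and the kernel equals $e^{\varepsilon(x-y)}\iint e^{y\eta-x\xi}(\xi-\eta)^{-1}\ud\mu(\xi)\ud\nu(\eta)$ with $w=w_n$. Exchanging the two factors as in Lemma \ref{lem:contour}, now with $\int_0^\infty e^{x(\eta-\tilde\xi)}\ud x=1/(\tilde\xi-\eta)$, we find $\mathbb P(H\le0)=\mathcal D[w_n]$. The convergence $w_n\to e^\theta$ is dominated in the required sense, because $|1-s/(n\eta)|\ge1$ on the part of $\gamma_2$ near $0$. This proves \eqref{model}.

By \eqref{model}, $D_\alpha$ is nonnegative, nonincreasing in $s$ and nondecreasing in $\rho$. A zero would make it vanish on a half-line in $\rho$, hence for all $\rho$, contrary to Lemma \ref{lem:contour}. So $D_\alpha>0$.

Next, test the event in \eqref{model} on a unit eigenvector for the least eigenvalue $\lambda_n$ of $W$. This bounds its probability by $\mathbb P(g\le n\lambda_n/s+\rho)$, where $g$ is standard normal and independent of $W$. As $n\lambda_n$ converges in law to a finite random variable \cite{For,TW}, we get $D_\alpha<1$.

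Finally, Pr\'ekopa's theorem \cite{Pre} states that integrating out some of the variables of a log-concave function on a Euclidean space gives a log-concave function. For $\alpha\ge0$ the joint density of $(G,W)$ is log-concave, and the inequality in \eqref{model} defines a convex set of triples $(G,W,\rho)$. Hence the probability in \eqref{model} is log-concave in $\rho$, and so is its limit.
\end{proof}

\subsection{Differential identities}

From now on $w=e^\theta$, $s>0$ and $\rho\in\mathbb R$. \emph{We assume $\alpha>0$ until the last paragraph of Section \ref{sec:proof}.} Since $D_\alpha\ne0$, the equations
\begin{equation}\label{def-Y}
Y_{j1}=\delta_{j1}+\sB Y_{j2},\qquad Y_{j2}=\delta_{j2}+\sA Y_{j1},\qquad j=1,2,
\end{equation}
determine a $2\times2$ matrix $Y(z)$, analytic off $\gamma_1\cup\gamma_2$ and real analytic in $(s,\rho)$. It satisfies $\overline{Y(\bar z)}=Y(z)$, and its boundary values from the left ($+$) and right ($-$) obey
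\begin{equation}\label{jump}
Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix}\quad\text{on }\gamma_1,\qquad
Y_+=Y_-\begin{pmatrix}1&0\\-1/w&1\end{pmatrix}\quad\text{on }\gamma_2 .
\end{equation}
The weight $w$ vanishes to infinite order at $\infty$ along $\gamma_1$, and so does $1/w$ at $0$ along $\gamma_2$. Thus $Y$ has asymptotic power series at $0$ and $\infty$, which are the same in all directions and may be differentiated in $z$, $s$ and $\rho$. We write $Y(z)=I+Y_1/z+\Boh(z^{-2})$ at infinity. Liouville's theorem gives $\det Y=1$.

\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{id}
F_\rho=(Y_1)_{11},\qquad F_s=(Y^{-1}Y_z)_{11}(0),\qquad\frac{D_{\alpha+1}}{D_\alpha}=Y_{22}(0),\qquad\frac{D_{\alpha-1}}{D_\alpha}=Y_{11}(0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{series}, multiplying $w$ by a function $h$ has the same effect as keeping $\mu,\nu$ and multiplying the kernel $1/(\xi-\eta)$ of either $\sA$ or $\sB$ by $h(\xi)/h(\eta)$. Each formula in \eqref{id} then comes from a perturbation of rank one. Note that
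\[
Y_{21}=(I-\sB\sA)^{-1}\sB1\quad\text{on }\gamma_1,\qquad Y_{12}=(I-\sA\sB)^{-1}\sA1\quad\text{on }\gamma_2 .
\]
Raising $\alpha$ by one adds $-1/\xi$ to the kernel of $\sA$, and lowering it by one adds $1/\eta$ to the kernel of $\sB$. Hence
\[
\frac{D_{\alpha+1}}{D_\alpha}=1+\int\frac{Y_{21}}\xi\ud\mu=Y_{22}(0),\qquad
\frac{D_{\alpha-1}}{D_\alpha}=1-\int\frac{Y_{12}}\eta\ud\nu=Y_{11}(0).
\]
In the same sense, the derivatives of the kernel of $\sA$ in $\rho$ and $s$ are $-1$ and $1/(\xi\eta)$. Therefore
\[
F_\rho=\int Y_{21}\ud\mu=-(Y_1)_{22},\qquad F_s=-\int\frac1\xi\,(I-\sB\sA)^{-1}\sB\Big[\frac1\eta\Big]\ud\mu .
\]
For $X=Y(0)^{-1}Y$, subtracting the values at $z=0$ in \eqref{def-Y} gives
\[
X_{21}/z=\sB[X_{22}/\eta],\qquad X_{22}/z=1/z+\sA[X_{21}/\xi].
\]
So $F_s=-\int\xi^{-2}X_{21}\ud\mu=-(X_z)_{22}(0)$. Both $Y_1$ and $X_z(0)$ are traceless, and \eqref{id} follows.
\end{proof}

\section{Differential equations and positivity}\label{sec:ode}

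Define real analytic, real valued functions of $(s,\rho)$ by
\begin{gather*}
q=-(Y_1)_{12},\qquad p=(Y_1)_{21},\qquad u=Y_{11}(0)Y_{12}(0),\qquad v=-Y_{21}(0)Y_{22}(0),\\
m=1-Y_{11}(0)Y_{22}(0),\qquad c=1-2m,\qquad P=qp,\qquad E=qv+pu .
\end{gather*}
Since $\det Y=1$,
\begin{equation}\label{uv}
Y(0)\sigma_3Y(0)^{-1}=\begin{pmatrix}c&-2u\\-2v&-c\end{pmatrix},\qquad 4uv=4m(1-m)=1-c^2 .
\end{equation}

\subsection{The equations}

\begin{proposition}\label{prop:lax}
We have $q_s=-u$, $p_s=v$, $F_{\rho\rho}=-P$ and
\begin{equation}\label{toda}
F_{s\rho}=m=1-\frac{D_{\alpha+1}D_{\alpha-1}}{D_\alpha^2}.
\end{equation}
With $a=q'+\rho q$ and $b=\rho p-p'$, we also have
\begin{gather}
a'=(\alpha+2P)q-su,\qquad b'=sv-(\alpha+2P)p,\label{ode1}\\
u'=-cq,\qquad v'=cp,\qquad m'=pu-qv,\label{ode2}\\
av+bu=Pc-\alpha m,\label{constraint}\\
F_\rho=ap+bq-\rho P+sm,\qquad sF_s=ab+P^2+\alpha P-sE+s\rho m .\label{ham}
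\end{gather}
\end{proposition}

\begin{proof}
By \eqref{jump}, the jumps of $\Psi=Ye^{\theta\sigma_3/2}$ do not depend on $z$, $s$ or $\rho$. If $\partial$ is the derivative in any of these variables, it follows that
\[
(\partial\Psi)\Psi^{-1}=(\partial Y)Y^{-1}+\tfrac12(\partial\theta)\,Y\sigma_3Y^{-1}
\]
is a traceless Laurent polynomial in $z$, which can be read off at $0$ and $\infty$.

For $\partial_s$ it equals $-Y(0)\sigma_3Y(0)^{-1}/(2z)$. Comparison at infinity gives $2\partial_sY_1=\sigma_3-Y(0)\sigma_3Y(0)^{-1}$. By \eqref{id} and \eqref{uv}, this yields $q_s=-u$, $p_s=v$ and \eqref{toda}.

For $\partial_\rho$ it equals
\[
U=-\begin{pmatrix}z/2&q\\p&-z/2\end{pmatrix}.
\]
In particular $Y_{11}'=-qY_{21}$, and the coefficient of $1/z$ gives $F_{\rho\rho}=-P$.

For $\partial_z$ it is a matrix $L$ with entries
\[
L_{11}=\frac{\theta_z}2-\frac\kappa z-\frac{sm}{z^2},\qquad L_{12}=q-\frac az-\frac{su}{z^2},\qquad L_{21}=p-\frac bz-\frac{sv}{z^2},
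\]
where $\theta_z=z-\rho-\alpha/z+s/z^2$ and the coefficients $\kappa,a,b$ are still to be identified. From $Y^{-1}LY=\frac12\theta_z\sigma_3+Y^{-1}Y_z$ we get
\[
L_{11}^2+L_{12}L_{21}-\frac{\theta_z^2}4=\theta_z(Y^{-1}Y_z)_{11}-\det(Y^{-1}Y_z).
\]
By \eqref{id}, the right side is $-F_\rho/z+\Boh(z^{-2})$ at $\infty$ and $sF_s/z^2+\Boh(z^{-1})$ at $0$. The left side is a Laurent polynomial, so it equals $-F_\rho/z+sF_s/z^2$. Its constant term gives $\kappa=P$, the coefficients of $z^{-1}$ and $z^{-2}$ give \eqref{ham}, and that of $z^{-3}$ gives \eqref{constraint}.

Lastly, the compatibility condition $L'-U_z=UL-LU$ reads
\[
L_{12}'=2qL_{11}-zL_{12},\qquad L_{21}'=zL_{21}-2pL_{11},\qquad L_{11}'+\tfrac12=pL_{12}-qL_{21}.
\]
Comparing powers of $z$ gives $a=q'+\rho q$, $b=\rho p-p'$, \eqref{ode1} and \eqref{ode2}.
\end{proof}

We now reduce this system to equations for $m$ and $E$. By \eqref{uv} and \eqref{ode2},
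\begin{equation}\label{E2}
E^2=(m')^2+P(1-c^2),\qquad E'=av-bu+\rho m' .
\end{equation}
Differentiating $m'=pu-qv$ gives $m''=\rho E-2Pc-(av+bu)$. By \eqref{constraint}, this is
\begin{equation}\label{eq-m}
m''=-3Pc+\alpha m+\rho E,\qquad\text{or equivalently}\qquad c''=6Pc-2\alpha m-2\rho E .
\end{equation}
Next, \eqref{ode1} and \eqref{ode2} give $(av-bu)'=(\alpha+2P)E-2suv+c(ap+bq)$. We differentiate the formula for $E'$ and eliminate $uv$, $ap+bq$ and $m''$ by \eqref{uv}, \eqref{ham} and \eqref{eq-m}. The result is
\begin{equation}\label{eq-E}
E''=(2P+\alpha+\rho^2)E-\frac s2+c\Big(sc+F_\rho-\frac s2-2\rho P\Big)+m'+\alpha\rho m .
\end{equation}
Here $F_\rho$ is determined by $c$. Indeed, $F_\rho\to0$ as $s\to0^+$ by Lemma \ref{lem:contour}, so \eqref{toda} gives
\begin{equation}\label{Frho}
F_\rho-\frac s2=-\frac12\int_0^sc(t;\rho)\ud t .
\end{equation}

\subsection{The signs}

\begin{proposition}\label{prop:sign}
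For all $s>0$ and $\rho\in\mathbb R$ we have $0<m<1$, $P>0$, $u/q>0$ and $v/p>0$. In particular,
\begin{equation}\label{apriori}
|c|<1,\qquad 0<F_\rho<s,\qquad |m'|<E\le|m'|+\sqrt P .
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop:model} gives $P\ge0$ and, through \eqref{toda}, $m<1$. Fix $s$ and let $\rho\to+\infty$. Then $Y_{11}(0)$ and $Y_{22}(0)$ tend to $1$ by \eqref{id} and Lemma \ref{lem:contour}, while $Y_{12}(0)\to0$ by \eqref{small} and \eqref{def-Y}. Hence
\begin{equation}\label{limits}
m\to0,\qquad u\to0,\qquad\rho\to+\infty .
\end{equation}

Suppose that $m(\rho_0)<0$. We cannot have $m\le m(\rho_0)$ on all of $(-\infty,\rho_0)$, since $(F_s)'=m$ would then make $F_s$ positive far to the left. Together with \eqref{limits}, this shows that $m$ has a negative local minimum. At that point \eqref{E2} gives $E^2=4Pm(1-m)\le0$. So $E=0$, and $m''=-3Pc+\alpha m<0$, which is impossible. Thus $m\ge0$.

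Suppose that $m(\rho_0)=0$. Near $\rho_0$ we have $c\ge2/3$ and, by \eqref{E2},
\[
|\rho E|\le|\rho m'|+2|\rho|\sqrt{Pm}\le|\rho m'|+P+\rho^2m .
\]
Then \eqref{eq-m} gives $m''+P\le|\rho m'|+(\alpha+\rho^2)m$. A nonnegative analytic function $m$ cannot satisfy this near a zero of finite order. So $m$, and with it $P$, vanishes identically in $\rho$. Then $F$ is affine in $\rho$ and tends to $0$ at $+\infty$, which contradicts $D_\alpha<1$. Thus $m>0$, and $uv>0$ by \eqref{uv}.

Suppose that $P=qp$ vanishes at a point. This is a minimum of $P$, so $P_s=qv-pu=0$ there. As $uv\neq0$, we get $q=p=0$, and then $P_{ss}=-2uv<0$, a contradiction. Thus $P>0$.

It follows that $qu$ has a constant sign. Since $(u^2)'=-2c\,qu$, the limits \eqref{limits} force this sign to be positive. Then $pv=Puv/(qu)>0$ and $E=P(u/q+v/p)>0$. Finally, \eqref{apriori} follows from \eqref{Frho} and \eqref{E2}.
\end{proof}

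\section{Asymptotic analysis of the differential equations}\label{sec:asy}

The natural large parameter is
\[
r=(2s)^{1/3},\qquad\text{so that}\qquad s=r^3/2 .
\]
From here on, $\Boh$-terms refer to $r\to\infty$ and are uniform for $\rho$ in any fixed compact interval. The threshold implicit in ``for large $r$'' may depend on that interval.

\subsection{A comparison lemma}

\begin{lemma}\label{lem:max}
Let $k\in\mathbb R$, and let $f(s;\rho)$ be real and $C^2$ in $\rho$. Assume that $\min_{\rho\in J}|f|=\Boh(r^3)$ for each fixed closed interval $J$ of length one.
\begin{itemize}
\item[\rm(a)] Suppose that for each compact interval there are $\delta,M>0$ such that, for large $r$,
\[
\sgn(f)f''\ge\delta r^2|f|-M|f'|
\]
at all points of the interval where $|f|\ge Mr^k$. Then $f=\Boh(r^k)$.
\item[\rm(b)] Suppose that $f''=Vf+\Boh(r^{k+2})$, where $V=\Boh(r^2)$ and $V\ge r^2/100$ for large $r$. Then $f=\Boh(r^k)$ and $f'=\Boh(r^{k+1})$.
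\end{itemize}
\end{lemma}

\begin{proof}
Given $R>0$, choose $\rho_1\in[-R-2,-R-1]$ and $\rho_2\in[R+1,R+2]$ with $|f(\rho_i)|\le M_1r^3$, where $M_1$ does not depend on $r$. Take $\delta$ and $M$ for the interval $[-R-2,R+2]$, and put
\[
\Phi(\rho)=Mr^k+M_1r^3\big(e^{\sqrt r(\rho_1-\rho)}+e^{\sqrt r(\rho-\rho_2)}\big).
\]
A positive maximum of $|f|-\Phi$ on $[\rho_1,\rho_2]$ would be attained in the interior. At that point $|f|>Mr^k$, $|f'|=|\Phi'|\le\sqrt r|f|$ and $\sgn(f)f''\le\Phi''\le r|f|$. This gives $\delta r^2\le r+M\sqrt r$, which fails for large $r$. Hence $|f|\le\Phi=\Boh(r^k)$ on $[-R,R]$, proving (a).

In case (b), part (a) gives $f=\Boh(r^k)$, and then $f''=\Boh(r^{k+2})$. Taylor's formula with step $1/r$ gives the bound on $f'$.
\end{proof}

\subsection{Orders of magnitude}

To apply Lemma \ref{lem:max} to \eqref{eq-m} and \eqref{eq-E}, we need a lower bound for $P$.

\begin{lemma}\label{lem:lower}
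On each compact interval, $P>r^2/100$ for large $r$.
\end{lemma}

\begin{proof}
Put $\hat a=a/q$, $\hat b=b/p$, $\hat u=u/q$ and $\hat v=v/p$, and recall that $\hat u,\hat v>0$. Then $(\ln P)'=\hat a-\hat b$, and by \eqref{ode1} the function $g=P^{1/4}$ satisfies
\begin{align}
\frac{4g''}g&=2\alpha+4P-s(\hat u+\hat v)-\hat a^2-\hat b^2+\rho(\hat a+\hat b)+\frac{(\hat a-\hat b)^2}4\nonumber\\
&\le2\alpha+2\rho^2+4P-Q,\qquad\text{where}\quad Q=s(\hat u+\hat v)+\frac{\hat a^2+\hat b^2}4 .\label{g}
\end{align}
In these variables, \eqref{uv} and \eqref{constraint} become
\begin{equation}\label{hat}
1-c^2=4P\hat u\hat v,\qquad c=\hat a\hat v+\hat b\hat u+\frac{2\alpha\hat u\hat v}{1+c}.
\end{equation}

For large $r$, the inequalities $P\le r^2/100$ and $Q\le r^2/16$ cannot hold together. Indeed, the second gives $|\hat a|,|\hat b|\le r/2$ and $\hat u+\hat v\le1/(8r)$. The first relation in \eqref{hat} then gives $|c|>1/2$. The second relation gives $c\ge-1/16$, and hence also $c\le1/16+\Boh(r^{-2})$, a contradiction.

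Fix $R>0$. By \eqref{g}, for large $r$ we therefore have $g''\le-g$ at every point of $[-R-2,R+2]$ where $P\le r^2/100$. Suppose that $\rho_0\in[-R,R]$ is such a point, and that $g'(\rho_0)\le0$. To the right of $\rho_0$ the function $g$ then stays concave and decreasing, so $g''+g\le0$ on $[\rho_0,\rho_0+\pi/2]$. Thus
\[
g(\rho_0+\pi/2)=g'(\rho_0)+\int_0^{\pi/2}(g''+g)(\rho_0+t)\cos t\ud t\le0,
\]
contrary to $P>0$. If $g'(\rho_0)>0$, the same argument applies to the left of $\rho_0$.
\end{proof}

\begin{lemma}\label{lem:rough}
We have $c=\Boh(r^{-1})$, $E=\Boh(r)$, $P=\Boh(r^2)$ and $c'=\Boh(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lower}, $1+\sqrt P=\Boh(P/r)$. So \eqref{eq-m} and \eqref{apriori} give
\[
\sgn(c)c''\ge6P|c|-|\rho||c'|-\Boh(P/r).
\]
Where $|c|\ge M/r$ with $M$ large, the right side is at least $5P|c|-|\rho||c'|$. Lemma \ref{lem:max}(a) yields $c=\Boh(r^{-1})$.

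We next check the standing assumption of Lemma \ref{lem:max} for $E$. On an interval $J$ of length one, $\int_JP\ud\rho\le s$ because $P=-F_{\rho\rho}$ and $0<F_\rho<s$. Also $|m'|\le1$ at some point of $J$, because $0<m<1$. Since $|m''|\le3P+\alpha+|\rho|(|m'|+\sqrt P)$, Gr\"onwall's inequality gives $m'=\Boh(s)$ on $J$. At a point of $J$ where $P\le s$, we then have $E=\Boh(s)$, as required.

Now \eqref{eq-E} and \eqref{apriori} give
\[
E''\ge(2P-1)E-s-2|\rho|P-\alpha|\rho| .
\]
By Lemma \ref{lem:lower}, for large $r$ the right side is at least $PE$ wherever $E\ge100r$. Hence $E=\Boh(r)$ by Lemma \ref{lem:max}(a), and $P\le E^2/(1-c^2)=\Boh(r^2)$. Finally $c''=6Pc+\Boh(r)$, so $c'=\Boh(1)$ by Lemma \ref{lem:max}(b).
\end{proof}

\subsection{Asymptotic expansions}

\begin{proposition}\label{prop:asy}
As $r\to\infty$,
\begin{align}
c&=\frac{2\rho}{3r}+\frac{2\alpha}{3r^2}+\Boh(r^{-3}),& m'&=-\frac1{3r}+\Boh(r^{-2}),\label{asy-c}\\
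E&=\frac r2-\frac{3\alpha+2\rho^2}{9r}+\Boh(r^{-2}),& E'&=\Boh(r^{-1}),\label{asy-E}\\
P&=\frac{r^2}4-\frac\alpha3-\frac{\rho^2}9+\Boh(r^{-1}).\label{asy-P}
\end{align}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:max}(b) three times, using \eqref{E2} in the form
\begin{equation}\label{PE}
P=E^2+Pc^2-(m')^2 .
\end{equation}

By Lemma \ref{lem:rough} and \eqref{Frho}, $P=E^2+\Boh(1)$ and $F_\rho-s/2=\Boh(r^2)$. So \eqref{eq-E} reads
\[
E''=2E^3-\frac{r^3}4+\Boh(r)=\Big(2E^2+rE+\frac{r^2}2\Big)\Big(E-\frac r2\Big)+\Boh(r).
\]
As $E>0$, the lemma applies to $f=E-r/2$. It gives $E=r/2+\Boh(r^{-1})$, and therefore $P=r^2/4+\Boh(1)$.

With these estimates, \eqref{eq-m} becomes
\[
c''=\frac{3r^2}2\Big(c-\frac{2\rho}{3r}-\frac{2\alpha}{3r^2}\Big)+\Boh(r^{-1}).
\]
Taking for $f$ the expression in parentheses, we obtain \eqref{asy-c}.

Now \eqref{PE} and \eqref{Frho} give $P=E^2+\rho^2/9+\Boh(r^{-1})$ and $F_\rho-s/2=-\rho r^2/4+\Boh(r)$. Consequently
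\begin{align*}
(2P+\alpha+\rho^2)E-\frac s2&=\frac{3r^2}2\Big(E-\frac r2\Big)+\Big(\frac\alpha2+\frac{11\rho^2}{18}\Big)r+\Boh(1),\\
c\Big(sc+F_\rho-\frac s2-2\rho P\Big)&=\frac{2\rho^2r}3\Big(\frac13-\frac14-\frac12\Big)+\Boh(1)=-\frac{5\rho^2}{18}r+\Boh(1),
\end{align*}
and \eqref{eq-E} turns into
\[
E''=\frac{3r^2}2\Big(E-\frac r2+\frac{3\alpha+2\rho^2}{9r}\Big)+\Boh(1).
\]
The expression $f$ in parentheses has $f''=E''+\Boh(r^{-1})$, so the lemma gives \eqref{asy-E}. Inserting this in $P=E^2+\rho^2/9+\Boh(r^{-1})$ gives \eqref{asy-P}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:proof}

Since $F_{\rho\rho}=-P$ is known from \eqref{asy-P}, it remains to find $F$ and $F_\rho$ at $\rho=0$. There, by \eqref{constraint}, \eqref{E2} and Proposition \ref{prop:asy},
\[
N:=av+bu=Pc-\alpha m=-\frac\alpha3+\Boh(r^{-1}),\qquad av-bu=E'=\Boh(r^{-1}),\qquad c=\Boh(r^{-2}).
\]
Using $4uv=1-c^2$, $E=pu+qv$ and $m'=pu-qv$, we deduce that
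\begin{equation}\label{ab}
ab=\frac{N^2-(E')^2}{1-c^2}=\frac{\alpha^2}9+\Boh(r^{-1}),\qquad
ap+bq=\frac{2(NE+E'm')}{1-c^2}=2NE+\Boh(r^{-2}).
\end{equation}
As $2PE=s/2+\Boh(r)$, the first formula in \eqref{ham} gives
\begin{equation}\label{Frho0}
F_\rho(s;0)=\frac s2+c\Big(2PE-\frac s2\Big)-2\alpha mE+\Boh(r^{-2})=\frac s2-\frac{\alpha r}2+\Boh(r^{-1}).
\end{equation}

We turn to the second formula in \eqref{ham}. At $\rho=0$, \eqref{PE} and \eqref{asy-c} give $P-E^2=(\alpha^2-1)/(9r^2)+\Boh(r^{-3})$. Together with \eqref{asy-E} and \eqref{asy-P}, this yields
\begin{align*}
P^2-E^4&=\frac{\alpha^2-1}{18}+\Boh(r^{-1}),\\
E^4-sE&=-\frac{3r^4}{16}+\frac{3r^2}2\Big(E-\frac r2\Big)^2+\Boh(r^{-2})=-\frac{3r^4}{16}+\frac{\alpha^2}6+\Boh(r^{-1}),\\
\alpha P&=\frac{\alpha r^2}4-\frac{\alpha^2}3+\Boh(r^{-1}).
\end{align*}
Add these three lines to $ab$ from \eqref{ab}. The terms in $\alpha^2$ cancel, because $\frac1{18}+\frac16-\frac13+\frac19=0$, and we are left with
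\[
sF_s(s;0)=-\frac{3r^4}{16}+\frac{\alpha r^2}4-\frac1{18}+\Boh(r^{-1}).
\]
The error is integrable at infinity against $\mathrm ds/s=3\ud r/r$. Hence there is a constant $C=C(\alpha)$ with
\begin{equation}\label{F0}
F(s;0)=-\frac{9r^4}{64}+\frac{3\alpha r^2}8-\frac1{18}\ln s+C+\Boh(r^{-1}).
\end{equation}
We insert \eqref{asy-P}, \eqref{Frho0} and \eqref{F0} into Taylor's formula
\[
F(s;\rho)=F(s;0)+\rho F_\rho(s;0)-\int_0^\rho(\rho-t)P(s;t)\ud t
\]
and arrive at
\[
F(s;\rho)=-\frac{9r^4}{64}+\frac{\rho s}2+\frac{3\alpha-\rho^2}8r^2-\frac{\alpha\rho}2r-\frac1{18}\ln s+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6+C+\Boh(r^{-1}).
\]
With $r=(2s)^{1/3}$, this is \eqref{F1} for $\alpha>0$.

Finally, let $-1<\alpha\le0$. Apply \eqref{toda} and \eqref{asy-c} with the parameter $\alpha+1>0$ to get
\[
\ln D_\alpha=2\ln D_{\alpha+1}-\ln D_{\alpha+2}-\ln2+\Boh(r^{-1}).
\]
Every explicit term of \eqref{F1} is affine in $\alpha$. So \eqref{F1} for $\alpha+1$ and $\alpha+2$ implies \eqref{F1} for $\alpha$, with $C(\alpha)=2C(\alpha+1)-C(\alpha+2)-\ln2$. \qed

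\appendix
\section{The coefficient of the logarithm}\label{app}

This appendix is not used in the proof. We first show that the exact identity \eqref{toda} alone rules out the expansion stated in \cite{YZ}. For $\alpha>0$, integrating \eqref{toda} gives
\[
F(s;1)-F(s;0)=\int_0^1\!\!\int_0^s\Big(1-\frac{D_{\alpha+1}D_{\alpha-1}}{D_\alpha^2}(t;\rho)\Big)\ud t\ud\rho .
\]
Suppose that \eqref{F1} held for the parameters $\alpha-1$, $\alpha$ and $\alpha+1$ with the logarithmic coefficient $-(12\alpha^2+1)/72$. The second difference of this coefficient in $\alpha$ is $-1/3$, so the ratio in the integrand would be $\Boh(t^{-1/3})$. The right side would then be $s+\Boh(s^{2/3})$. But the same expansion makes the left side $s/2+\Boh(s^{2/3})$.

The discrepancy comes from the residue at $0$ of the matrix $J_1$, given in the last display of \cite[Section 4]{YZ}. Remove the constant left factor from the global parametrix of that paper. Near $0$, its lower right $2\times2$ block is then, up to a scalar and to leading order in each row,
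\[
\diag\Big(\frac{3^{3/4}}2z^{\frac14},\frac{3^{9/4}}4z^{-\frac14}\Big)\Lambda,\qquad\Lambda=\begin{pmatrix}\ii&-1\\-\ii&-1\end{pmatrix}.
\]
By the definition of $J_1$ there, the one nonzero entry of the residue in this frame is a positive multiple of
\[
\bigg(\Lambda\begin{pmatrix}1+4\alpha^2&-2\ii\\-2\ii&-1-4\alpha^2\end{pmatrix}\Lambda^{-1}\bigg)_{21}=1-4\alpha^2,
\]
whereas $4\alpha^2-1$ is printed. In \cite[Section 5]{YZ} this residue contributes $-(4\alpha^2-1)/48$ to the coefficient of $\ln s$. Reversing its sign changes the coefficient to
\[
-\frac{12\alpha^2+1}{72}+\frac{4\alpha^2-1}{24}=-\frac1{18},
\]
so that the two methods agree.

\end{document}
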